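# Probing Virtual ALPs at the Quantum Limit: Optimal Time-Varying Magnetic Field Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best sensitivity to the axion-photon coupling $g$ that light of frequency $\omega$ can reach in a magnet of length $L$ in vacuum. The field may vary in space and time, and the light may be in any quantum state and adaptively controlled. With peak field $B$, fractional loss $\ell$ per pass and $\mathcal N$ photon passes, the squared signal-to-noise ratio is $\xi\,\mathcal N(gBL)^4/16\ell$. We prove that the largest possible $\xi$ is asymptotically $1$ for a light axion-like particle (ALP), $1/4$ for a heavy ALP of known mass, and $2\pi/(3L\Delta q)$ uniformly over a wide interval $\Delta q$ of $q=m_a^2/2\omega$. A single cavity attains all three values, the last with a helical field whose pitch changes in time. It is 16 times faster than ideal resonant light shining through a wall with the same resources. With ALPS II-scale parameters, its quantum-limited reach is $2.8\times10^{-11}\,\mathrm{GeV}^{-1}$ for all $m_a\le1$ meV in a total of $10^6$ s. We also show that the resonance previously predicted for a short cavity in an alternating field disappears once the escape of ALPs through the mirrors is included.

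## I. Introduction

Light pseudoscalars coupled to two photons generalize the QCD axion and are candidates for dark matter [1]. Experiments that both produce and detect them test this coupling without astrophysical assumptions. The leading method is light shining through a wall (LSW) [2], with a resonant cavity on each side [3]. ALPS II has obtained $g<1.5\times10^{-9}\,\mathrm{GeV}^{-1}$ for $m_a\lesssim0.1$ meV [4] and is designed to reach $2\times10^{-11}\,\mathrm{GeV}^{-1}$ [5]. Larger masses can be phase matched with alternating magnets [2,6,7] or with helical ones [8].

A second method measures the phase shift and attenuation of the beam itself [9–11]. Its signal is of lower order in $g$, but shot noise restores the LSW scaling [12]. Zarei et al. considered a cavity in a spatially periodic field [13]. Sharifian et al. [14] considered a field $B_0\cos\omega_Bt$ and found a resonance at $m_a^2\simeq2\omega\omega_B$. They projected $g\sim10^{-12}\,\mathrm{GeV}^{-1}$ for masses between $3.1$ and $44.4\ \mu$eV with a 10 cm cavity.

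These works evaluate or optimize particular families of fields with a given readout. Here we optimize over all field histories and all quantum strategies, both for a known mass and for a range of masses, and we construct schemes that meet the resulting bounds. At a known large mass, the optimal scheme is 32 times faster than the helical LSW scheme of Ref. [8] and 24 times faster than the alternating scheme of Ref. [7], at equal resources. We do not lower the figure of $10^{-12}\,\mathrm{GeV}^{-1}$ quoted in Ref. [14]. We show that the apparatus proposed there misses it by more than three orders of magnitude, for any waveform.

Several ingredients are known. Helical phase matching, and its tuning with rotated dipoles, were proposed for LSW in Ref. [8]. Our quantum bound uses the purification method of noisy metrology [15], which is known to give loss limits for interferometers and cavities [16]. The relation between conversion and the field autocorrelation appears in Ref. [17], and dark matter haloscopes obey related sum rules [18]. To our knowledge, the sharp constants for arbitrary fields, the sharp mass sum rule and the scan that saturates it are new.

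Section II derives the response of a finite cavity to a general background. Section III describes the detection scheme. Section IV gives the optimal sensitivity and compares it with earlier proposals, and Section V concludes. The longer proofs are in the appendices.

## II. ALP-mediated scattering in a cavity of finite length

We use natural Heaviside units, in which $1\ \mathrm{T\,m}=0.990$ GeV. Up to an irrelevant sign, the interaction is

$$\mathcal L_{a\gamma\gamma}=\tfrac14 g\,\phi F_{\mu\nu}\widetilde F^{\mu\nu}=g\,\phi\,\mathbf E\cdot\mathbf B. \tag{1}$$

A beam travels in vacuum along the unit vector $\mathbf n$, through a background $(\bar{\mathbf E},\bar{\mathbf B})$ occupying $0\le x\le L$. It couples to the real transverse vector

$$\mathbf b=(\bar{\mathbf B}-\mathbf n\times\bar{\mathbf E})_\perp,\qquad |\mathbf b|\le B,$$

which includes any induced electric field.

We work in the standard relativistic mixing regime [10]. Thus $m_a\ll\omega$, the background and the optical envelopes vary slowly on the optical scale, and $\mathbf b$ is uniform across the beam. We assume that there is no ambient ALP field and that $\bar{\mathbf E}\cdot\bar{\mathbf B}$ is negligible, so the background alone does not source ALPs.

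At fixed retarded time $u=t-x$, the photon and ALP envelopes obey (Appendix A)

$$\partial_x\mathbf a=\frac g2\,\mathbf b\,\chi,\qquad \partial_x\chi=-iq\chi-\frac g2\,\mathbf b^{T}\mathbf a,\qquad q=\frac{m_a^2}{2\omega}, \tag{2}$$

where $\mathbf b$ is evaluated at $(x,t=u+x)$. Each time slice of the beam therefore sees its own static profile $\mathbf b(x)$. We call one traversal by one slice a *pass*.

Mirrors do not reflect ALPs, so every pass begins with $\chi$ in the vacuum. The photon amplitudes are multiplied by a Jones matrix $J=1+M$, where

$$M=-\frac{g^2}{4}G(q)+O\big((gBL)^4\big),\qquad G(q)=\int_0^L\!dx\int_0^x\!dx'\;\mathbf b(x)\,\mathbf b(x')^{T}e^{-iq(x-x')}. \tag{3}$$

To all orders in $g$, the operator norms satisfy

$$\|J\|\le1,\qquad \|M\|\le (gBL)^2/8. \tag{4}$$

The examples below involve the profile function

$$W(z)=\int_0^1(1-s)e^{-izs}ds=\frac{1-\cos z}{z^2}-i\,\frac{z-\sin z}{z^2}. \tag{5}$$

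It satisfies $|W|\le W(0)=1/2$, and integration by parts gives $|W(z)|\le2/|z|$. For a constant field and parallel polarization, $G=B^2L^2W(qL)$. This reproduces the usual dichroism and birefringence [9,10].

### A. An alternating magnetic field

Take $\mathbf b=B_0\cos(\omega_Bt)\,\hat{\mathbf z}$. The average of $b(x)b(x')$ over $u$ is $\frac12B_0^2\cos\omega_B(x-x')$, so

$$\overline{M}_{zz}=-\frac{(gB_0L)^2}{16}\Big[W\big((q-\omega_B)L\big)+W\big((q+\omega_B)L\big)\Big]. \tag{6}$$

For $|q\mp\omega_B|L\gg1$ we have $W(z)\simeq-i/z$. The phase is then proportional to $\sum_\pm(m_a^2\mp2\omega\omega_B)^{-1}$, which is the pole structure of Eq. (30) of Ref. [14].

That reference obtains its poles by replacing the integrals over the cavity length with momentum delta functions, in its Appendix C. This step requires the ALP propagator to vary little over a momentum interval $1/L$, which fails near resonance. For $L=10$ cm and $\omega_B\le5\times10^5\ \mathrm s^{-1}$, both arguments in Eq. (6) are below $4\times10^{-4}$ at $q=\omega_B$. The response is then half that of a static field $B_0$, with no enhancement. The ALP leaves the cavity long before the field completes an oscillation.

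### B. A helical magnetic field with time-dependent pitch

Now take $\mathbf b=B(\cos Kx,\sin Kx)$ and the circular polarization $\mathbf e=(1,-i)/\sqrt2$. Since $\mathbf b^T\mathbf e=Be^{-iKx}/\sqrt2$,

$$G_{ee}\equiv\mathbf e^\dagger G\,\mathbf e=\tfrac12B^2L^2\,W\big((q-K)L\big). \tag{7}$$

A helix has the same handedness from either end. Equation (7) therefore holds in both directions if the reflectors preserve helicity. This can be arranged with quarter-wave plates or phase-shifting mirrors [19].

To cover $q_1\le q\le q_2$, with $\Delta q=q_2-q_1$, we change the number of turns in time:

$$K(t)=\frac{2\pi n(t)}{L},\qquad n=\Big\lfloor\frac{q_1L}{2\pi}\Big\rfloor-\nu,\ \dots,\ \Big\lceil\frac{q_2L}{2\pi}\Big\rceil+\nu . \tag{8}$$

Here $\nu\ge1$ is an integer margin. Each of the $N_c\le L\Delta q/2\pi+2\nu+3$ settings is held for the same time, long compared with the photon lifetime and the switching time.

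The numbers $W(z-2\pi n)$ are the Fourier coefficients of $(1-s)e^{-izs}$ on $[0,1]$. Parseval's identity gives

$$\sum_{n\in\mathbb Z}|W(z-2\pi n)|^2=\int_0^1(1-s)^2ds=\frac13\qquad\text{for every real }z. \tag{9}$$

The summed response is thus independent of the mass, and the scan has no gaps. For $q\in[q_1,q_2]$, the integers omitted from Eq. (8) contribute at most $2\sum_{j>\nu}4/(2\pi j)^2\le2/(\pi^2\nu)$. Hence

$$\big\langle|W|^2\big\rangle_{\rm scan}\ge\frac1{N_c}\Big(\frac13-\frac{2}{\pi^2\nu}\Big). \tag{10}$$

## III. Detection with a critically coupled cavity

Let the cavity span the whole magnet and lose a fraction $\ell\ll1$ of its power per pass. Pump the mode $\mathbf e$ on resonance with coherent light. In the rotating frame, input-output theory [20] gives

$$\dot a=-\Big(\kappa_c+\kappa_\ell-\frac{M_{ee}}{L}\Big)a+\sqrt{2\kappa_c}\,a^{\rm in}+\text{vacuum inputs},\qquad a^{\rm out}=\sqrt{2\kappa_c}\,a-a^{\rm in}, \tag{11}$$

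where $\kappa_\ell=\ell/2L$ and $\kappa_c$ is the coupler rate. In a time $T$, the number of photon passes is

$$\mathcal N=|\langle a\rangle|^2\,T/L=2PT/\omega,$$

where $P$ is the one-way circulating power.

Choose $\kappa_c=\kappa_\ell$. The reflected beam then vanishes for $g=0$. To first order in $M$, it is a coherent state with $\langle a^{\rm out}\rangle=M_{ee}\langle a\rangle/\sqrt{\ell L}$. It contains

$$n_{\rm sig}=\frac{\mathcal N}{\ell}\,\big\langle|M_{ee}|^2\big\rangle_t \tag{12}$$

photons. Homodyne detection matched to the signal has squared signal-to-noise ratio $\mathcal S^2=4n_{\rm sig}$.

Photon counting gives the same Fisher information on $g^2$, namely $4n_{\rm sig}/g^4$, because the counts are Poissonian with mean proportional to $g^4$. Counting requires no knowledge of the signal phase, so it serves all masses at once.

For any experiment we define the dimensionless factor $\xi$ by

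$$\mathcal S^2=\xi(q)\,\frac{\mathcal N(gBL)^4}{16\,\ell},\qquad\text{that is,}\qquad g=\frac{2}{BL}\Big(\frac{\mathcal S^2\ell}{\xi\,\mathcal N}\Big)^{1/4}. \tag{13}$$

Equations (3) and (12) give $\xi=4\langle|G_{ee}|^2\rangle_t/(BL)^4$, up to relative corrections $O(\ell)$. Therefore

$$\xi_{\rm constant}=4|W(qL)|^2,\qquad \xi_{K=q}=\frac14,\qquad \xi_{\rm scan}\ge\frac1{N_c}\Big(\frac13-\frac2{\pi^2\nu}\Big). \tag{14}$$

The time dependence also separates the signal from static backgrounds. The signal is concentrated in the settings with $n\simeq qL/2\pi$, which identifies the mass. The scan average of $W$ is $O(\ln N_c/N_c)$. Fitting an unknown constant loss or detuning therefore removes only a fraction $O(\ln^2N_c/N_c)$ of the squared signal.

The QED and Cotton-Mouton effects are local. At first order they add $i\int(c_1|\mathbf b|^2+c_2\mathbf b\mathbf b^T)dx$ to $M$. Their contribution to $M_{ee}$ is $i(c_1+c_2/2)B^2L$ for every $n$, and their helicity-flipping part vanishes for $n\ne0$. At fixed $B$ they only shift the cavity resonance by a constant. The QED floor of Refs. [13,14] thus does not apply to the scan.

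A pure phase measurement is also possible. The convolution theorem gives $\sum_nW(z-2\pi n)^2=e^{-iz}/6$, which cancels between $z$ and $z-\pi$. If half-integer $n$ are included in the scan, the sums of $(\mathrm{Re}\,W)^2$ and $(\mathrm{Im}\,W)^2$ are therefore equal. Up to edge terms, the phase alone then carries half the information at every mass.

## IV. Optimal sensitivity to the axion-photon coupling

### A. Limits on all experiments

Consider any experiment in the regime of Section II with the following properties.

1. Each pass has an arbitrary profile with $|\mathbf b|\le B$ on $[0,L]$, which may be chosen using earlier results. Opaque mirrors or walls may divide the line into sections.
2. Light leaving a section loses a fraction of at least $\ell$ to unobserved vacuum modes.
3. For $g=0$, the mean number of photons entering the sections, summed over all passes, is $\mathcal N$.

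Between passes we allow any quantum operation, including squeezing, entanglement with lossless memories, error correction and feedback. The class contains polarimeters, interferometers and LSW. It excludes transmissive media inside the magnet, such as gas, fibers or phase plates.

Let $\rho_g$ be the final state, and let $f(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ be the root fidelity. We define $\mathcal S$ through the quantum Fisher information on $g^2$ [21]:

$$\mathcal S^2=g^4\,\limsup_{g'\to0}\frac{8\,[1-f(\rho_0,\rho_{g'})]}{g'^4}. \tag{15}$$

Measurements cannot decrease $f$, so this bounds the signal-to-noise ratio of every readout. For a coherent signal $f=e^{-n_{\rm sig}/2}$, in agreement with Section III.

Appendix B proves that, whenever $(gBL)^2/8\le\ell$,

$$1-f(\rho_0,\rho_g)\le\frac12\sum_k\Big(\langle\zeta_k\hat n_k\rangle_0+\langle\zeta_k\hat n_k\rangle_g\Big),\qquad \zeta_k=\ell-\sqrt{\ell^2-(1-\ell)\|M_k\|^2}. \tag{16}$$

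Here $\hat n_k$ counts the photons entering pass $k$. As $g\to0$, we have $\zeta_k=(1-\ell)g^4\|G_k\|^2/32\ell+O(g^6)$, uniformly in the profile. We assume that the mean photon number assigned to each profile is continuous at $g=0$, which is automatic for bounded photon number. Then

$$\xi(q)\le\frac{4}{(BL)^4}\,\frac1{\mathcal N}\sum_k\big\langle\|G_k(q)\|^2\,\hat n_k\big\rangle_0 . \tag{17}$$

The weights in this average are evaluated at $g=0$. They are therefore independent of the mass, even for an adaptive experiment. Both pointwise and mass-integrated bounds on $G$ can be inserted into Eq. (17). The bounds proved in Appendix C give our main result:

$$\xi(q)\le1, \tag{18a}$$

$$\xi(q)\le\frac14\Big(1+\frac{\pi}{qL}\Big)^2\Big(1+\frac{2\pi}{qL}\Big)^2, \tag{18b}$$

$$\int_{q_0}^{q_2}\xi(q)\,dq\le\frac{2\pi}{3L}\,\min\Big\{2,\ \Big(1+\frac7{\sqrt{q_0L}}\Big)^2\Big\},\qquad 0\le q_0<q_2. \tag{18c}$$

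By Eq. (14), the familiar constant field saturates (18a) as $qL\to0$. The matched helix saturates (18b) as $qL\to\infty$.

For an unknown mass, the relevant quantity is the smallest $\xi$ on $[q_1,q_2]$. Taking $q_0=q_1$ in (18c) shows that it never exceeds $4\pi/(3L\Delta q)$. For a wide interval, take instead $q_0=q_1+\Delta q\,(L\Delta q)^{-1/3}$, so that $q_0L\ge(L\Delta q)^{2/3}$. A matching lower bound follows from Eq. (14) with $\nu=\lceil\sqrt{L\Delta q}\,\rceil$. Together they give

$$\sup_{\rm experiments}\ \inf_{q_1\le q\le q_2}\xi(q)=\frac{2\pi}{3L\Delta q}\Big[1+O\big((L\Delta q)^{-1/3}\big)+O(\ell)\Big]. \tag{19}$$

To leading order, the smallest coupling that can be tested throughout a wide interval $m_1\le m_a\le m_2$ is therefore

$$\boxed{\,g_{\rm opt}=\left[\frac{6\,\mathcal S^2\,\ell\,(m_2^2-m_1^2)}{\pi\,B^4L^3\,PT}\right]^{1/4}} \tag{20}$$

and the scan (8) attains it with coherent light. The laser frequency has dropped out. Nonclassical light and adaptive scanning cannot improve Eq. (20) at fixed circulating power and loss.

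Equation (16) also gives a limit at finite confidence. Suppose the field schedule and the mean photon budget of each pass are fixed in advance, and $\|M_k\|\ll\ell$. A test with both error probabilities below $5\%$ requires $f\le2\sqrt{0.05\cdot0.95}$. The right-hand side of the first equation in (13), evaluated with the bound (17), must then exceed $4.5$. Background-free counting succeeds once $n_{\rm sig}=\ln20$, that is, at $\mathcal S^2=12.0$. A scheme saturating our bounds is thus within a factor $(12.0/4.5)^{1/4}<1.3$ in $g$ of the best such test.

### B. Comparison with resonant regeneration

Divide the same magnet into a pumped cavity of length $L_1$ and an empty one of length $L_2=L-L_1$. Keep $P$, $T$ and $\ell$ fixed, and assume an ideal detector. Only the $\mathcal N/2$ forward passes contribute. The regeneration cavity has round-trip loss $2\ell$, so its resonant enhancement is at most $1/2\ell$ [3,4].

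Let $\mathbf v_j=\int_{{\rm arm}\,j}\mathbf b\,e^{-iqx}dx$. The block of $G$ connecting the arms is $\mathbf v_2\mathbf v_1^\dagger$, and so

$$n_{\rm sig}\le\frac{\mathcal N}{4\ell}\,\frac{g^4}{16}\big\langle|\mathbf v_1|^2|\mathbf v_2|^2\big\rangle_t,\qquad \xi_{\rm LSW}\le\frac{\langle|\mathbf v_1|^2|\mathbf v_2|^2\rangle_t}{(BL)^4}. \tag{21}$$

For a light ALP, $|\mathbf v_j|\le BL_j$ gives $\xi_{\rm LSW}\le1/16$. For a heavy one, Appendix C gives $|\mathbf v_j|\le B(L_j+\pi/q)/\sqrt2$, so $\xi_{\rm LSW}\le1/64$ to leading order. For a wide interval, it gives a worst-case value of at most $\pi/(24L\Delta q)$ to leading order.

In all three cases, the single cavity gains a factor of 16 in time, or 2 in $g$, over the best field profile for this LSW arrangement. Published high-mass designs lie below this LSW optimum. The helical scheme of Ref. [8] loses a factor $2^{3/4}$ in $g$ relative to the low-mass plateau, which corresponds to $\xi=1/128$. The alternating scheme of Ref. [7] loses $\pi/2$, which corresponds to $\xi=1/\pi^4$.

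As an illustration we take $B=5.3$ T, $L=212$ m, $\omega=1.165$ eV and $P=150$ kW, as in the ALPS II design [4,5]. We set $\ell=1.25\times10^{-5}$, corresponding to its design enhancement of $4\times10^4$. For $T=10^6$ s, this gives $\mathcal N=1.6\times10^{30}$. At $m_a=1$ meV, $qL=461$. Equation (13) with $\mathcal S=5$ gives the following couplings, in $\mathrm{GeV}^{-1}$.

| Search | Lower limit from Eq. (18) | Scheme of Sec. III | Ideal resonant LSW (leading order) |
|---|---|---|---|
| All $m_a\le44.4\ \mu$eV | $6.7\times10^{-12}$ | $6.8\times10^{-12}$ | $1.3\times10^{-11}$ |
| Known $m_a=1$ meV | $9.4\times10^{-12}$ | $9.5\times10^{-12}$ | $1.9\times10^{-11}$ |
| All $m_a\le1$ meV | $2.2\times10^{-11}$ | $2.8\times10^{-11}$ | $5.2\times10^{-11}$ |

In the last row, $T$ is the duration of the entire scan. We used $\nu=3$ and $N_c=81$ in Eq. (14). The leading-order formula (20) gives $2.6\times10^{-11}\,\mathrm{GeV}^{-1}$.

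### C. The short cavity in an alternating field

Reference [14] models a lossless one-port cavity with $\kappa=\pi/(FL)$, where $F$ is the finesse. Property 2 does not hold in that model, so we bound it directly.

Set $\kappa_\ell=0$ and $\kappa_c=\kappa$ in Eq. (11). The first-order change in the mean output is $2\kappa R\,(M/L)\,R\langle a^{\rm in}\rangle$, where $R=(\partial_t+\kappa)^{-1}$ has norm $1/\kappa$ on $L^2(dt)$. For $N_L$ input photons, this change has norm at most $(2F/\pi)\sqrt{N_L}\,\sup\|M\|$. The homodyne noise is at least $e^{-r}/2$ for squeezing parameter $r$. Equation (4) then gives, for any waveform and mass,

$$\mathcal S\le\frac{e^rF}{2\pi}\,(gBL)^2\sqrt{N_L}. \tag{22}$$

The proposal uses $F=10^6$, $L=10$ cm, 100 mW and about $1.06\times10^3$ s per mass. Its lowest photon energy, $0.03$ eV, gives $N_L\le2.21\times10^{22}$. We read its quoted squeezing in the most favorable way, as $r=1.75$. Then

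$$\mathcal S\le1.4\times10^{-7}\Big(\frac{B}{10\ \mathrm T}\Big)^2\Big(\frac{g}{10^{-12}\ \mathrm{GeV}^{-1}}\Big)^2 .$$

Even $\mathcal S=1$ requires $g>2\times10^{-9}\,\mathrm{GeV}^{-1}$ in its 10 T scenario, and ten times more in its 1 T scenario. With the much stronger optics of our table, reaching $10^{-12}\,\mathrm{GeV}^{-1}$ at $\mathcal S=5$ requires $BL\gtrsim7.5\times10^3$ T m.

### D. Practical qualifications

Technical noise cannot invalidate the upper bounds on $\xi$. The attained values, however, assume that quantum noise dominates. This is demanding, because the signal shares its spatial mode with the pump, and high-finesse polarimeters have so far been limited by mirror noise [11]. The value of $\ell$ must include the helicity-preserving optics. A cavity twice as long also needs a bore $\sqrt2$ times wider for equal clipping loss. The table therefore compares quantum limits and is not an engineering forecast.

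Some simplifications have a calculable cost at $qL\gg1$:

- **Reference polarization.** Pumping both polarizations and reading their difference cancels common noise, as in Ref. [14]. It halves the signal amplitude and leaves a gain of 4 in time over LSW.
- **Modulation at known mass.** Alternating between $K=q\pm\pi/L$ gives $W=2/\pi^2\pm i/\pi$. The modulated part is a pure phase, with $\xi=1/\pi^2$.
- **Ordinary mirrors.** For $\mathbf b=B\,\mathrm{sgn}(\cos qx)\,\hat{\mathbf z}$, the mean of $b\,e^{-iqx}$ is $2B/\pi$. Linear polarization then gives $\xi=16/\pi^4$, within 11% of the optimal $g$.
- **Discrete magnets.** Building the helix from rotatable dipoles of length $d\ll L$ multiplies the resonant amplitude by $[\sin(qd/2)/(qd/2)]^2$. For $d=0.5$ m, this costs 5% in $g$ at 1 meV.

## V. Summary and Conclusion

A time-dependent background acts on each pass as a static profile, and the ALP escapes at the end of that pass. This removes the resonance predicted for a short cavity in an alternating field. It also allows the sensitivity to be optimized over all field histories and quantum strategies, with the result given in Eqs. (18)–(20).

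The useful role of time dependence is to distribute a bounded mass-integrated response evenly, while separating it from static and QED backgrounds. A helix whose number of turns is stepped in time does this optimally in the limit of a wide mass range. In a critically coupled cavity it needs only coherent light, and it is 16 times faster than ideal resonant regeneration. Within the stated class of experiments, further gains at leading order require a stronger or longer magnet, more photons, or lower loss.

## Appendix A: Propagation through a time-dependent background

Linearizing the field equations of Eq. (1) gives

$$\Box\mathbf A=g\,(\dot\phi\,\bar{\mathbf B}+\nabla\phi\times\bar{\mathbf E})_\perp,\qquad(\Box+m_a^2)\phi=g\,(-\dot{\mathbf A}\cdot\bar{\mathbf B}+\bar{\mathbf E}\cdot\nabla\times\mathbf A).$$

For waves along $\mathbf n$, we may set $\nabla\to-\mathbf n\,\partial_t$ in the sources. They become $g\dot\phi\,\mathbf b$ and $-g\dot{\mathbf A}\cdot\mathbf b$.

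Write $(\mathbf A,\phi)\propto(\mathbf a,\chi)e^{-i\omega u}+\mathrm{h.c.}$ In the coordinates $(x,u)$, the wave operator is $\Box=2\partial_x\partial_u-\partial_x^2$. On slowly varying envelopes it reduces to $-2i\omega\partial_x$, which yields Eq. (2).

The neglected propagation phases are of order $qL\,(q/\omega)$ and $qL\,(\Omega/\omega)$, where $\Omega$ is the optical bandwidth. We take both to be small. The first is below $10^{-3}$ in our examples. Diffraction adds the same term $(i/2\omega)\nabla_\perp^2$ to both equations and factors out as a common unitary.

Suppose opaque mirrors divide the line into sections. We give $\mathbf a$ two components for each section, and place $\mathbf b(x)$ in the pair belonging to the section that contains $x$. Light routed around an obstacle is delayed, so it enters a later pass. Equation (2) is unchanged, with $\mathbf b$ a real vector of higher dimension and $|\mathbf b|\le B$. All the proofs below hold in any dimension.

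The generator of Eq. (2) is anti-Hermitian. Its photon block $J(x)$ is therefore part of a unitary matrix, and $\|J(x)\|\le1$. Eliminating $\chi$ gives

$$J(x)=1-\frac{g^2}4\int_0^x\!dy\int_0^y\!dy'\,\mathbf b(y)\mathbf b(y')^Te^{-iq(y-y')}J(y').$$

Hence $\|J(x)-1\|\le(gBx)^2/8$, which proves Eq. (4). Inserting this estimate once more gives $\|M+g^2G/4\|\le(gBL)^4/384$, which proves Eq. (3).

## Appendix B: Fidelity bound for adaptive experiments

Put $\eta=1-\ell$. Any loss beyond $\ell$ can be counted among the operations between passes.

A pass followed by its loss is a passive linear map with vacuum in all auxiliary inputs. It sends a coherent state $|\alpha\rangle$ to $|\sqrt\eta J\alpha\rangle\otimes|X\alpha\rangle$, where the second factor is discarded and

$$X^\dagger X=1-\eta J^\dagger J. \tag{B1}$$

Overlaps of the discarded states depend only on $X^\dagger X$. Every solution of Eq. (B1) thus describes the same channel, and we are free to choose one.

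For $g=0$, take $X$ to consist of the blocks $\sqrt\ell\,1$ and $0$. For $g\ne0$, take blocks $X'$ and $X''$, with

$$X'=(\ell-\zeta-\eta M)/\sqrt\ell .$$

Expanding and using $\eta+\ell=1$ gives

$$1-\eta J^\dagger J-X'^\dagger X'=\frac1\ell\Big[2\ell\zeta-\zeta^2-\eta M^\dagger M-\eta\zeta\,(M+M^\dagger)\Big]. \tag{B2}$$

The value of $\zeta$ in Eq. (16) satisfies $2\ell\zeta-\zeta^2=\eta\|M\|^2$. Also, $\|J\|\le1$ implies $M+M^\dagger\le0$. The right-hand side of Eq. (B2) is therefore positive semidefinite. Taking $X''$ to be its square root solves Eq. (B1).

The overlap of the two one-particle isometries is

$$\eta J+\sqrt\ell\,X'=(1-\zeta)\,1.$$

Their second quantizations $V_0$ and $V_g$ consequently obey $V_0^\dagger V_g=(1-\zeta)^{\hat n}$. Since $0\le\zeta\le1$,

$$0\le D\equiv1-V_0^\dagger V_g\le\zeta\hat n. \tag{B3}$$

If the profile is chosen adaptively, $V_g$ is controlled by a register holding that choice. Equation (B3) still holds, with $\zeta$ diagonal in the register.

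Order the passes by entry time and treat each as instantaneous, which can only enlarge the set of allowed strategies. Purify all intermediate operations and measurements. They do not depend on $g$, so they preserve the overlap of the two global states $|\psi^0\rangle$ and $|\psi^g\rangle$.

This overlap is initially one. Pass $k$ changes it by $-\langle\psi^0|D_k|\psi^g\rangle$. By the Cauchy-Schwarz inequality,

$$|\langle\psi^0|D_k|\psi^g\rangle|\le\sqrt{\langle D_k\rangle_0\langle D_k\rangle_g}\le\tfrac12\big(\langle\zeta_k\hat n_k\rangle_0+\langle\zeta_k\hat n_k\rangle_g\big).$$

By Uhlmann's theorem [21], $f(\rho_0,\rho_g)$ is at least the modulus of the overlap of any two purifications. Summing over $k$ proves Eq. (16).

## Appendix C: Bounds for an arbitrary magnetic profile

Extend $\mathbf b$ by zero outside $[0,L]$. Equation (3) immediately gives $\|G\|\le B^2L^2/2$, and hence (18a). The other two bounds use the fact that $\mathbf b$ is real, so only half of its spectral weight lies at positive wavenumber.

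### 1. A known mass

Cover $[0,L]$ with $N=\lceil L/h\rceil$ consecutive intervals $I_j$ of length $h=\pi/q$. Set $\mathbf u_j=\int_{I_j}\mathbf b\,e^{-iqx}dx$.

The functions $e^{\pm iqx}/\sqrt h$ are orthonormal on $I_j$, and the two corresponding coefficients of $\mathbf b$ have equal modulus. Bessel's inequality gives $2|\mathbf u_j|^2/h\le B^2h$, or

$$|\mathbf u_j|\le Bh/\sqrt2 .$$

Now $G=\sum_{j>k}\mathbf u_j\mathbf u_k^\dagger+\sum_jG^{(j)}$, where $G^{(j)}$ has both integration points in $I_j$ and $\|G^{(j)}\|\le B^2h^2/2$. Therefore

$$\|G\|\le\frac{B^2h^2}{4}N(N+1)\le\frac{B^2}4(L+h)(L+2h).$$

With Eq. (17), this proves (18b). The same partition of one LSW arm gives $|\mathbf v_j|\le B(L_j+h)/\sqrt2$.

### 2. The mass sum rule

We use the Hilbert-Schmidt norm $\|\cdot\|_2$, which dominates the operator norm. Define

$$\hat{\mathbf b}(p)=\int\mathbf b\,e^{-ipx}dx,\qquad C(s)=\int\mathbf b(x+s)\mathbf b(x)^Tdx,\qquad\Sigma=\frac\pi6B^4L^3 .$$

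Then $G(q)=\int_0^\infty C(s)e^{-iqs}ds$. The full Fourier transform of $C$ is $\hat{\mathbf b}\hat{\mathbf b}^\dagger$, and $\|C(s)\|_2\le B^2(L-|s|)_+$. Since $C$ is real, Parseval's identity gives

$$\int_0^\infty\|G\|_2^2\,dq=\pi\int_0^L\|C\|_2^2\,ds\le2\Sigma,\qquad\int_0^\infty|\hat{\mathbf b}|^4dp\le4\Sigma. \tag{C1}$$

Because $4\Sigma/(BL)^4=2\pi/3L$, this proves the first alternative in (18c). It remains to treat $q_0L\ge1$.

Let $\Pi$ be the orthogonal projection that keeps the part $s>0$ of an inverse Fourier transform, so that $G=\Pi[\hat{\mathbf b}\hat{\mathbf b}^\dagger]$. For $\delta>0$, introduce the smoothed step

$$w(p)=\int_{-\infty}^p\frac{1-\cos p'\delta}{\pi\delta\,p'^2}\,dp' .$$

It satisfies $0\le w\le1$ and $w(p)+w(-p)=1$. For $p>0$, we have $1-w(p)\le2/(\pi\delta p)$.

The derivative of $w$ is the Fejér kernel, whose inverse transform is supported in $[-\delta,\delta]$. The Fourier multiplier $\mathsf w$ with symbol $w$ is therefore a positive operator that couples only points within a distance $\delta$. For every real function $\varphi$,

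$$\langle\varphi,\mathsf w\varphi\rangle=\tfrac12\|\varphi\|^2. \tag{C2}$$

Split $G=G_0+G_1+G_2$, where

$$G_0=\Pi[w\hat{\mathbf b}\hat{\mathbf b}^\dagger],\qquad G_1=\Pi[1_{p>q_0/2}(1-w)\hat{\mathbf b}\hat{\mathbf b}^\dagger],\qquad G_2=\Pi[1_{p\le q_0/2}(1-w)\hat{\mathbf b}\hat{\mathbf b}^\dagger].$$

We bound each term in $L^2([q_0,\infty))$.

*The term $G_0$.* For $s>0$, its inverse transform has entries $C_w^{ij}(s)=\langle b_j,\mathsf w\,b_i(\cdot+s)\rangle$. Since $\mathsf w$ has range $\delta$, we may restrict $b_j$ to $[0,L-s+\delta]$ and $b_i(\cdot+s)$ to $[-\delta,L-s]$. Call these restrictions $\varphi_j$ and $\psi_i$.

The Cauchy-Schwarz inequality for the positive operator $\mathsf w$, together with Eq. (C2), gives $|C_w^{ij}|^2\le\frac14\|\varphi_j\|^2\|\psi_i\|^2$. Summing over $i$ and $j$,

$$\|C_w(s)\|_2^2\le\tfrac14B^4(L+\delta-s)_+^2 . \tag{C3}$$

By Parseval's identity, the norm of $G_0$ is at most $\sqrt\Sigma\,(1+\delta/L)^{3/2}$.

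*The term $G_1$.* For $p>q_0/2$, we have $1-w\le4/(\pi\delta q_0)$. Since $\Pi$ is a contraction, Eq. (C1) bounds the norm of $G_1$ by $8\sqrt\Sigma/(\pi\delta q_0)$.

*The term $G_2$.* For $q\ge q_0$,

$$G_2(q)=\frac1{2\pi i}\int_{-\infty}^{q_0/2}\frac{(1-w)\,\hat{\mathbf b}\hat{\mathbf b}^\dagger}{q-p}\,dp,\qquad\|G_2(q)\|_2\le\frac{B^2L}{q-q_0/2},$$

where we used $\int|\hat{\mathbf b}|^2dp\le2\pi B^2L$. Its norm is at most $B^2L\sqrt{2/q_0}=\sqrt\Sigma\,\sqrt{12/(\pi q_0L)}$.

Finally, put $y=(q_0L)^{-1/2}\le1$ and $\delta=yL$. Using $(1+y)^{3/2}\le1+2y$, we obtain

$$\Big(\int_{q_0}^\infty\|G\|_2^2\,dq\Big)^{1/2}\le\sqrt\Sigma\,\Big[1+\Big(2+\frac8\pi+\sqrt{\frac{12}{\pi}}\Big)y\Big]\le\sqrt\Sigma\,(1+7y).$$

This completes the proof of (18c).

### 3. The sum rule for resonant regeneration

Apply the same argument to the block of $G$ that connects the two arms. The estimates of $G_1$ and $G_2$ are unchanged. In Eq. (C3), $L-s$ is replaced, up to $O(\delta)$, by the overlap length $\lambda(s)$ of the second arm with the first arm shifted by $s$.

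The function $\lambda$ is a trapezoid. Taking $L_1\le L_2$ without loss of generality,

$$\int\lambda(s)^2ds=L_1^2L-\tfrac43L_1^3\le\frac{L^3}{12}.$$

This is one quarter of $\int_0^L(L-s)^2ds$. Equation (21) carries a further factor $1/4$ relative to Eq. (17). Hence $\int_{q_0}^{q_2}\xi_{\rm LSW}\,dq\le(\pi/24L)[1+O(y)]$. Choosing $q_0$ as for Eq. (19) gives the bound used in Section IV B.
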